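\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}[lem]{Definition}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem*{OQ}{Open question}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Ci}{\mathbb S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\se}{\mathsf e}
\newcommand{\bt}{\mathbf t}
\newcommand{\bT}{\mathbf T}
\newcommand{\bh}{\mathbf h}
\newcommand{\bc}{\mathbf c}
\newcommand{\br}{\mathbf r}
\newcommand{\bR}{\mathbf R}
\newcommand{\bs}{\mathbf{bs}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bls}{\par\smallskip\noindent{\tiny$\blacksquare$}\ }
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}

\title{Iterated foldings and their shortcuts:\\ the random feuilletages are metrically trivial for $D\geq3$}
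\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lionni and Marckert proposed the random feuilletages $\br[D]$ as higher-dimensional analogues of the Brownian map $\br[2]$. They proved that the pointed snakes encoding the discrete feuilletages $\bR_n[D]$ converge, and deduced that the diameter of $\bR_n[D]$ has order at most $n^{1/2^D}$. They conjectured that this order is correct, and that $\br[D]$ has Hausdorff dimension $2^D$.

We disprove both conjectures for every $D\geq3$. With high probability the diameter of $\bR_n[D]$ is at most $n^{1/2^D-c}$, for some $c=c(D)>0$. Hence $n^{-1/2^D}\bR_n[D]$ converges to a point in the Gromov--Hausdorff sense. Both pseudo-distances proposed on $\br[D]$ vanish identically.

The encoding trees, in contrast, behave as predicted. Each iterated label process has a unique minimum, the $D$th tree has Hausdorff dimension $2^D$, and the iterated snakes converge as rooted objects. The synchronized contour processes converge at a polynomial rate.
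\end{abstract}

\section{Introduction}

\subsection{Presentation of the objects and of the results}

What becomes of the distances in a large random planar map when it is folded once more?

Folding a circle gives a tree, and folding a tree gives a map. Lionni \& Marckert \cite{LM} iterate this operation. They start from Aldous' continuum random tree $\bt^{(1)}$, and use Brownian labels on $\bt^{(j)}$ as the contour process of a new tree $\bt^{(j+1)}$. All these trees are quotients of the same circle. Performing together the identifications of the first $D$ of them gives the random feuilletage $\br[D]$. Its discrete version $\bR_n[D]$ is a graph with $n+D$ vertices, which for $D=2$ is a uniform quadrangulation.

The main theorem of \cite{LM} states that the snakes encoding $\bR_n[D]$ converge, as pointed objects, to those encoding $\br[D]$. It bounds the order of the diameter by $n^{1/2^D}$, and it leaves open both the rooted convergence and the Gromov--Hausdorff convergence. We prove the following.

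\bls For $D\geq3$, the exponent $1/2^D$ can be strictly lowered. The Gromov--Hausdorff limit at the scale $n^{1/2^D}$ is therefore a point (Theorem \ref{th:diam}).
\bls For $D\geq3$, the two pseudo-distances of \cite{LM} on $\br[D]$ are zero (Theorem \ref{th:zero}).
\bls For every $D$, the snakes converge as rooted objects (Theorem \ref{th:conv}). This rests on the uniqueness of the minimum of the iterated labels, which was conjectured in \cite{LM}. Moreover, $\bt^{(D)}$ has dimension $2^D$ (Theorem \ref{th:tree}).
\smallskip

These results answer Open questions 1, 2 and 3 of \cite{LM}. They do not identify the true order of the diameter, for which we prove no lower bound.

\subsection{Why does a third folding destroy the metric?}

This section is informal. Two points identified by $\bt^{(1)}$ have the same height in $\bt^{(2)}$, and this keeps the Brownian map from collapsing. Their heights in $\bt^{(D)}$, for $D\geq3$, are in general different. We show that every segment of $\bt^{(D)}$ can then be strictly shortened by one identification of $\bt^{(1)}$. Repeating such a gain at many scales should save a power.

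There are two obstacles. First, disjoint time intervals are not independent, since they may visit the same branch of a tree. However, the intervals sharing a branch form an outerplanar graph. A colouring of these graphs extracts a fixed proportion of the intervals that share nothing (Lemma \ref{lem:dec}).

Second, a shortcut cuts a path into many pieces, which may be too short to be shortened at the next scale. We therefore compare the cost of a path with a power $d^{1-\theta}$ of the tree distance. Long pieces gain through a shortcut, and short pieces gain because they split into only two parts (Section \ref{sec:boot}).

\subsection{Contents of the paper}

Section \ref{sec:cont} recalls the continuous objects and states the results about them. Section \ref{sec:disc} does the same for the combinatorial objects. Section \ref{sec:proofs} contains all the proofs.

\subsection{References and comments on the method}

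The uniqueness of the minimum of the first label process is due to Le Gall \& Weill \cite[Prop.~2.5]{LGW}. The dimensions of $\bt^{(1)}$ and $\bt^{(2)}$ are known from Duquesne \& Le Gall \cite{DLG} and Le Gall \cite{LG07}. For $D=2$, Le Gall \cite{LG13} and Miermont \cite{Mi} proved the Gromov--Hausdorff convergence to a non-trivial limit. For $D\geq3$, the only later study of the metric that we know is numerical: Castro \& Tanasa \cite{CT} report agreement with the dimension $8$ for $D=3$. Theorem \ref{th:diam} shows that the scaling $n^{1/8}$ cannot hold asymptotically. Our gain in the exponent is not explicit, and may be small.

Scale-invariant shortcuts are known to lower the distance exponent in critical long-range percolation \cite{CGS,DS}. B\"aumler \& Hutchcroft \cite{BH} prove this for general self-similar quotients of the line, assuming independence on non-overlapping intervals. That assumption is not available here. Moreover, their gain is relative to the Euclidean distance, whereas ours must be relative to a random tree distance that depends on the shortcuts. Tolerating one bad sub-interval at each step of a renormalization is a known device, see Berger \cite{Be}. The description of trees by non-crossing chords is used for the Brownian map by Le Gall \& Paulin \cite{LGP}.

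\section{Iterated Brownian snakes and feuilletages}\label{sec:cont}

\noindent{\bf Notation.} We set $\alpha_j=2^{-j}$ and $\Ci=\mathbb R/\mathbb Z$. We write $\osc_Jf=\max_Jf-\min_Jf$, and $\omega(f,\cdot)$ for the modulus of continuity of $f$. The constants $c,C>0$ may depend on $D$ and on parameters already fixed, and may change from line to line.

\subsection{Continuous trees}

For a continuous function $f$ on a compact interval, set
\[d_f(s,t)=f(s)+f(t)-2\min_{[s\wedge t,s\vee t]}f.\]
The quotient by $\{d_f=0\}$ is a compact real tree $T_f$. The times projecting to a node are its \emph{corners}. The image $T_f(J)$ of a closed interval $J$ is a compact subtree.

For $f$ continuous on $\Ci$, define $d^\circ_f(s,t)$ by the same formula, using the larger of the minima of $f$ on the two arcs joining $s$ and $t$. This amounts to cutting the circle at any global minimum of $f$. In particular,
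\begin{equation}\label{eq:loc}
d^\circ_f=d_{f|_J}\text{ on }J^2,\quad\text{if the arc $J$ misses some global minimum of $f$.}
\end{equation}

\subsection{Iteration and synchronization}

Let $\bh^{(1)}=\se$ be the normalized Brownian excursion. Given all the previous processes, $\ell^{(j)}$ is the continuous centred Gaussian process on $[0,1]$ with covariance $\min_{[s\wedge t,s\vee t]}\bh^{(j)}$. Let $a^{(j)}$ be the first time at which it is minimal, and set
\[\bh^{(j+1)}(t)=\ell^{(j)}(a^{(j)}+t)-\min\ell^{(j)},\]
times being read modulo $1$. The $D$th Brownian snake of \cite{LM} is $\bs[D]=([\bh^{(j)},\ell^{(j)}],\,j\leq D)$, and the $j$th tree is $\bt^{(j)}=T_{\bh^{(j)}}$.

To put all the trees on the same circle, set
\[A^{(j)}=a^{(1)}+\dots+a^{(j-1)},\qquad X_j(t)=\bh^{(j)}(t-A^{(j)}),\qquad d_j=d^\circ_{X_j}.\]
Then $X_j(A^{(j)})=0=\min X_j$, and $\bt^{(j)}$ is the quotient of $(\Ci,d_j)$. Given $\cF_j=\sigma(\se,\ell^{(1)},\dots,\ell^{(j-1)})$, the increments $X_{j+1}(s)-X_{j+1}(t)$ form a centred Gaussian family with variances $d_j(s,t)$.

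\begin{theo}\label{th:tree}
For every $j\geq1$, almost surely, the tree $\bt^{(j)}$ has Hausdorff dimension $2^j$, and $\ell^{(j)}$ reaches its minimum at a single point of $\Ci$.
\end{theo}

\subsection{The two candidate metrics}

Let $\sim_D$ be the equivalence relation generated by the pairs $(s,t)$ with $d_j(s,t)=0$ for some $j\leq D$. The $D$th random feuilletage is $\br[D]=\Ci/\!\sim_D$. Two pseudo-distances are defined in \cite{LM} as infima over chains. Equivalently:
\bls $d^{(1)}_{\br[D]}$ is the largest pseudo-distance lying below each of $d_1,\dots,d_D$;
\bls $d^{(2)}_{\br[D]}$ is the largest pseudo-distance lying below $d_D$ and vanishing on $\sim_D$.
\smallskip

\noindent Thus $d^{(1)}_{\br[D]}\leq d^{(2)}_{\br[D]}$. For $D=2$, the second one is the metric of the Brownian map.

\begin{theo}\label{th:zero}
Let $D\geq3$. Almost surely, $d^{(1)}_{\br[D]}$ and $d^{(2)}_{\br[D]}$ vanish identically, although $\br[D]$ has uncountably many points.
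\end{theo}

\section{Iterated snakes and feuilletages: the discrete side}\label{sec:disc}

\subsection{Discrete snakes and rooted convergence}

Let $\bT_n^{(1)}$ be a uniform rooted planar tree with $n$ edges. Suppose that $\bT_n^{(j)}$ has been built, with $2^{j-1}n$ edges, and let $C_n^{(j)}$ be its contour sequence. Give its root the label $0$, and let the labels vary along the edges by independent uniform elements of $\{-1,0,1\}$. Let $L_n^{(j)}$ list the labels of the $2^jn$ corners, and let $a_n^{(j)}$ be the first corner with minimal label. The tree $\bT_n^{(j+1)}$ has nodes $u_0,\dots,u_{2^jn}$ in lexicographical order, with heights
\begin{equation}\label{eq:H}
H(0)=0,\qquad H(i)=1+L_n^{(j)}\big(a_n^{(j)}+i-1 \bmod 2^jn\big)-\min L_n^{(j)}\quad(i\geq1).
\end{equation}

The normalizing constants are $s_n^{(1)}=\sqrt{2n}$ and $s_n^{(j+1)}=(2s_n^{(j)}/3)^{1/2}$, so that $s_n^{(j)}$ is a constant multiple of $n^{\alpha_j}$. With linear interpolation, set
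\[\bc_n^{(j)}(t)=\frac{C_n^{(j)}(2^jnt)}{s_n^{(j)}},\qquad \ell_n^{(j)}(t)=\frac{L_n^{(j)}(2^jnt)}{s_n^{(j+1)}},\qquad \bs_n[D]=([\bc_n^{(j)},\ell_n^{(j)}],\,j\leq D).\]
The synchronized contours are
\[X_j^n(t)=\bc_n^{(j)}(t-A_n^{(j)}),\qquad\text{where } A_n^{(j)}=\sum_{i<j}\frac{a_n^{(i)}}{2^in}.\]
We call $A_n^{(j)}+k/(2^jn)\in\Ci$ the \emph{time} of the $k$th corner of $\bT_n^{(j)}$.

\begin{theo}\label{th:conv}
Let $D\geq1$. There are $c,C>0$ and, for each $n$, a coupling of $\bs_n[D]$ with $\bs[D]$, such that
\[\PP\Big(\max_{j\leq D}\|X_j^n-X_j\|_\infty>n^{-c}\Big)\leq Cn^{-c}\]
and $\|\bs_n[D]-\bs[D]\|_\infty\to0$ in probability. In particular, the rooted snakes $\bs_n[D]$ converge in distribution to $\bs[D]$ in $C[0,1]^{2D}$.
\end{theo}

Forgetting the root corners gives back the pointed convergence of \cite[Section 4]{LM}.

\subsection{Discrete feuilletages and their diameter}

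Formula \eqref{eq:H} matches the node $u_i$ of $\bT_n^{(j+1)}$, for $i\geq1$, with the corner $a_n^{(j)}+i-1$ of $\bT_n^{(j)}$. Identify $u_i$ with the node carrying that corner, and do so for all $i\geq1$ and all $j<D$. The \emph{discrete feuilletage} $\bR_n[D]$ is the graph whose vertices are the resulting classes and whose edges are those of $\bT_n^{(D)}$. The following is our main result.

\begin{theo}\label{th:diam}
For every $D\geq3$ there are $c,C>0$ such that, for all $n$,
\[\PP\Big(\diam\bR_n[D]>n^{1/2^D-c}\Big)\leq Cn^{-c}.\]
In particular, $n^{-1/2^D}\bR_n[D]$ converges in probability to the one-point space for the Gromov--Hausdorff distance.
\end{theo}

A non-trivial limit under a smaller normalization is not excluded.

\begin{OQ}
For $D\geq3$, is the diameter of $\bR_n[D]$ equal to $n^{\theta_D+o(1)}$ for some $\theta_D>0$?
\end{OQ}

\section{Proofs}\label{sec:proofs}

\subsection{Cornerstones of the proofs}

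In this subsection $D\geq1$ is arbitrary.

\subsubsection{A scale-invariant version of the snake}

For a H\"older function $f$ on $[0,1]$, let $Q(f,\cdot)$ be the law of the continuous centred Gaussian process that vanishes at $0$ and whose increments have variances $d_f(s,t)$. This is Brownian motion indexed by $T_f$. The covariance of two increments is, up to sign, the length of the intersection of the two corresponding segments of $T_f$.

The \emph{free snake} $Y=(Y_1,\dots,Y_D)$ is the Markov chain with kernel $Q$, started from a standard Brownian motion $Y_1$ on $[0,1]$. Its law is denoted by $\mu$. For $J=[a,b]\subset[0,1]$, set
\[Y_j^J(t)=|J|^{-\alpha_j}\big(Y_j(a+|J|t)-Y_j(a)\big),\qquad 0\leq t\leq1,\]
and define $X^J$ in the same way. The restriction of $d_f$ to $J$ depends only on the increments of $f$ in $J$, and $2\alpha_{j+1}=\alpha_j$. So $Y_{j+1}^J$ has conditional law $Q(Y_j^J,\cdot)$ given $Y_1,\dots,Y_j$, and $Y^J$ has law $\mu$. The reversed process $Y(1-\cdot)-Y(1)$ also has law $\mu$.

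\begin{lem}\label{lem:basic}
\emph{(i)} For $\gamma<\alpha_j$, the $\gamma$-H\"older seminorms of $X_j$ and $Y_j$ have moments of all orders.

\emph{(ii)} Fix $t\in[0,1]$. Almost surely, $Y_j$ takes values smaller than $Y_j(t)$ in every non-degenerate interval with endpoint $t$. For $j\geq2$, this remains true if $t$ is a measurable function of $Y_1$.
\end{lem}
\begin{proof}
Both claims are classical for $j=1$, and we argue by induction. For (i), we have
\[\E|Y_{j+1}(s)-Y_{j+1}(t)|^p=C_p\,\E\, d_{Y_j}(s,t)^{p/2}\leq C|s-t|^{\gamma p/2}\]
for every $p\geq2$ and $\gamma<\alpha_j$. Kolmogorov's criterion, in the form \cite[Theorem I.2.1]{RY}, concludes. The same argument applies to $X$.

For (ii), the induction hypothesis at rational times shows that $Y_j$ is constant on no interval. If $J$ has endpoint $t$, then $T_{Y_j}(J)$ contains a non-trivial segment starting at the node of $t$. Given $Y_1,\dots,Y_j$, the process $Y_{j+1}-Y_{j+1}(t)$ is a Brownian motion along this segment, so it takes negative values there.
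\end{proof}

We will use the following observation twice.
\begin{quote}
$(\ast)$ Let $(U_j)_{j\leq D}$ be adapted to a filtration $(\mathcal G_j)$, and let $N_j\in\mathcal G_j$. Suppose that on $N_j$ the conditional law of $U_{j+1}$ given $\mathcal G_j$ is $K(U_j,\cdot)$. Then $\PP(U\in B,\ N_1\cap\dots\cap N_{D-1})$ is at most the probability of $B$ for the Markov chain with kernel $K$ started from the law of $U_1$.
\end{quote}
To see this, condition successively on $\mathcal G_{D-1},\dots,\mathcal G_1$, and drop the indicator of $N_j$ once it has been used.

\begin{lem}\label{lem:dom}
For $J=[a,b]\subset(0,1)$ and every Borel set $B$,
\[\PP\big(X^J\in B,\ A^{(j)}\notin J\text{ for all }j\leq D\big)\leq Ca^{-1/2}(1-b)^{-1}\mu(B).\]
\end{lem}
\begin{proof}
Let $q_u(x)=x(2\pi u^3)^{-1/2}e^{-x^2/2u}$ for $x>0$. By the Markovian description of the excursion \cite[Chapter XII]{RY}, the increments of $\se$ on $J$ have density
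\[2\sqrt{2\pi}\int_0^\infty q_a(x)\,\mathbf 1_{\{x+\min w>0\}}\,q_{1-b}(x+w(b-a))\,dx\leq Ca^{-1/2}(1-b)^{-1}\]
with respect to the law of a Brownian path $w$ on $[0,b-a]$. By \eqref{eq:loc}, $(\ast)$ applies with $U_j=X_j^J$, $\mathcal G_j=\cF_j$, $N_j=\{A^{(j)}\notin J\}$ and $K=Q$.
\end{proof}

\subsubsection{Planarity as a substitute for independence}

\begin{lem}\label{lem:dec}
Let $\chi=3^{D-1}$, and let $J_1,\dots,J_k\subset[0,1]$ be intervals with disjoint interiors. For every Borel set $B$,
\[\PP\big(Y^{J_i}\in B\text{ for all }i\leq k\big)\leq2^k\mu(B)^{k/\chi}.\]
\end{lem}
\begin{proof}
Number the intervals from left to right. Fix $j<D$ and put $f=Y_j$. Call two distinct indices $a,c$ \emph{$j$-linked} if $T_f(J_a)\cap T_f(J_c)$ has at least two points.

Suppose that $a,c$ are $j$-linked and that $a<b<c$. A common node has corners $s\in J_a$ and $t\in J_c$, so its height satisfies
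\[f(s)=f(t)=\min_{[s,t]}f\leq\min_{J_b}f.\]
Two common nodes of the same height coincide, because their intervals $[s,t]$ overlap. Hence one common node is strictly lower than $\min_{J_b}f$, and
\[\min_{J_a}f<\min_{J_b}f,\qquad\min_{J_c}f<\min_{J_b}f.\]
If $b$ were $j$-linked to some $d>c$, the same argument would give $\min_{J_b}f<\min_{J_c}f$, a contradiction. So the $j$-links do not cross. They form an outerplanar graph, which is $3$-colourable.

Take the product of these colourings over $j<D$. Its largest colour class is a set $S$ of at least $k/\chi$ indices containing no link of any type.

Now fix a deterministic set $S$, and let $N_j$ be the event that it contains no $j$-link. On $N_j$, given $Y_1,\dots,Y_j$, the jointly Gaussian processes $Y_{j+1}^{J_i}$, $i\in S$, are uncorrelated, hence independent. The processes $Y_1^{J_i}$ are independent too. By $(\ast)$ with the kernel $Q^{\otimes S}$, the probability that $S$ contains no link and that $Y^{J_i}\in B$ for all $i\in S$ is at most $\mu(B)^{|S|}$. It remains to sum over $S$.
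\end{proof}

The dyadic intervals of \emph{generation} $k$ are the intervals $[i2^{-k},(i+1)2^{-k}]\subset[0,1]$. Given a Borel set $B$, call such an interval $J$ \emph{bad} if $Y^J\in B$, and \emph{good} otherwise. A \emph{fork} is a dyadic interval whose two halves are bad. Let $F_k$ be the largest number of forks in a nested family of dyadic intervals of generations $0,\dots,k-1$.

\begin{lem}\label{lem:fork}
Let $\beta\in(0,1)$ and $p_\beta=16^{-\chi/\beta}$.

\emph{(i)} If $\mu(B)\leq p_\beta$, then $\PP(F_k\geq\beta k)\leq2^{-k}$ for all $k\geq1$.

\emph{(ii)} Let $J$ be dyadic, of generation at most $k$. At most $2^{F_k}$ intervals $I\subseteq J$ of generation $k$ are such that every dyadic $I'$ with $I\subseteq I'\subsetneq J$ is bad.
\end{lem}
\begin{proof}
There are $2^k$ nested chains $J_0\supset\dots\supset J_k$ with $J_i$ of generation $i$. The siblings of $J_1,\dots,J_k$ have disjoint interiors, and the sibling of $J_i$ is bad whenever $J_{i-1}$ is a fork. Summing Lemma \ref{lem:dec} over the chains and over the sets of at least $\beta k$ siblings gives $8^kp_\beta^{\beta k/\chi}=2^{-k}$.

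The intervals in (ii) are leaves of a binary tree that branches only at forks, hence at most $F_k$ times along each path.
\end{proof}

\subsection{Every segment of the last tree has a shortcut}\label{sec:strict}

In Sections \ref{sec:strict} and \ref{sec:boot} we take $D\geq3$, and write
\[Z=Y_D,\qquad W=Y_{D-1},\qquad d=d_Z,\qquad\alpha=\alpha_D.\]
We only use identifications of the first tree, and only those that are stable under small perturbations.

\begin{defi}
For $\kappa>0$, a \emph{$\kappa$-chord} of $f$ is an unordered pair $\{x,y\}$, possibly with $x=y$, such that $f(x)=f(y)$ and
\[f(u)\geq f(x)+\kappa\min(|u-x|,|u-y|)\quad\text{for all $u$ between $x$ and $y$}.\]
\end{defi}

\begin{pro}\label{pro:strict}
Almost surely, for all $s,t\in[0,1]$ with $d(s,t)>0$, there exist $\kappa>0$ and a $\kappa$-chord $\{x,y\}$ of $Y_1$ such that $d(s,x)+d(y,t)<d(s,t)$.
\end{pro}
\begin{proof}
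\emph{One chord per interval.} For a dyadic interval $J$, consider the excursions of $Y_1|_J$ above its running minimum that are completed in $J$. Let $[x_J,y_J]$ be the interval of the longest one. A Brownian excursion is positive inside its interval and leaves both endpoints faster than linearly. So $\{x_J,y_J\}$ is a $\kappa$-chord for some random $\kappa>0$.

Let $w_J$ be the first time at which $W$ is minimal on $[x_J,y_J]$, and set
\[\sigma_J=\sqrt{W(y_J)-W(w_J)},\qquad \xi_J=\frac{Z(y_J)-Z(w_J)}{\sigma_J}.\]
By Lemma \ref{lem:basic}(ii), $\sigma_J>0$ almost surely. This is where $D\geq3$ is used.

For $u\leq w_J$ we have $d_W(u,y_J)=d_W(u,w_J)+d_W(w_J,y_J)$. So, given $Y_1,\dots,Y_{D-1}$, the variable $\xi_J$ is uncorrelated with $Z(w_J)-Z(u)$. It is therefore a standard Gaussian variable independent of
\[\cH_J=\sigma\big(Y_1,\dots,Y_{D-1},Z(\cdot\wedge w_J)\big).\]

The ratio $\osc_JZ/\sigma_J$ is a fixed, almost surely finite, function of $Y^J$. Call $J$ bad if this ratio exceeds $K$, where $K$ is so large that this has probability at most $p_{\alpha/4}$.

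\medskip
\emph{A successful chord exists.} Fix dyadic rationals $r\leq a<b$ in $[0,1]$, and put $\underline Z(u)=\min_{[r,u]}Z$. Call a dyadic interval $J\subset[a,b]$ \emph{successful} if
\begin{equation}\label{eq:succ}
Z(x_J)+Z(y_J)<2\underline Z(x_J).
\end{equation}
Let $\mathcal N$ be the event that no interval is successful. We claim that $\underline Z(a)=\underline Z(b)$ almost surely on $\mathcal N$.

Consider the event
\[E_J=\{Z(x_J)+Z(w_J)-2\underline Z(x_J)\leq2K\sigma_J\}\in\cH_J.\]
If $E_J$ holds and $\xi_J<-2K$, then $J$ is successful. Let $q=\PP(\xi_J<-2K)>0$, and list the intervals of generation $k$ in $[a,b]$ from left to right. Their $\sigma$-fields $\cH_J$ increase, and each $\xi_J$ is measurable with respect to the next one. Hence the product over these intervals
\[\prod_J\Big(\mathbf 1_{E_J^c}+\mathbf 1_{E_J}\frac{\mathbf 1_{\{\xi_J\geq-2K\}}}{1-q}\Big)\]
has mean $1$. So the probability that $\mathcal N$ holds together with at least $k$ of these events $E_J$ is at most $(1-q)^k$.

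Call $J\subset[a,b]$ \emph{active} if $\underline Z$ is not constant on $J$. In that case $\underline Z(x_J)\geq\min_JZ$, so $E_J$ holds whenever $J$ is good and active. By the Borel--Cantelli lemma, almost surely on $\mathcal N$, there are fewer than $k$ good active intervals of generation $k$, for all large $k$.

Choose $k_0$ such that $a$ and $b$ are multiples of $2^{-k_0}$. To an active interval of generation $k\geq k_0$, associate the smallest good dyadic interval of generation at least $k_0$ containing it. If there is none, take its ancestor of generation $k_0$. The associated interval is active, so on $\mathcal N$ it can take $O(k^2)$ values. By Lemma \ref{lem:fork}, there are then $O(k^22^{\alpha k/4})$ active intervals of generation $k$. Since $Z$ is $\alpha/2$-H\"older,
\[\underline Z(a)-\underline Z(b)=O\big(k^22^{\alpha k/4}2^{-\alpha k/2}\big)\longrightarrow0.\]
This proves the claim. Almost surely, it holds for all $r,a,b$ at once.

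\medskip
\emph{Conclusion.} Let $s<t$ with $d(s,t)>0$. One of $Z(s)$ and $Z(t)$ exceeds $\min_{[s,t]}Z$. By invariance under time reversal, it suffices to treat the pairs for which $Z(s)$ does. By continuity, there are dyadic rationals $r\leq s\leq a<b\leq t$ with $\min_{[r,a]}Z>\min_{[r,b]}Z$. The claim provides a chord $x<y$ in $[a,b]$ satisfying \eqref{eq:succ}, and so $Z(x)+Z(y)<2\min_{[s,x]}Z$. Therefore
\[d(s,x)+d(y,t)<Z(s)+Z(t)-2\min_{[y,t]}Z\leq d(s,t).\qedhere\]
\end{proof}

\subsection{From one shortcut to a power saving}\label{sec:boot}

\begin{defi}
A \emph{$\kappa$-route} from $s$ to $t$ is a sequence of pairs $(s_1,t_1),\dots,(s_r,t_r)$, called \emph{legs}, with $s_1=s$ and $t_r=t$, such that for each $i<r$ either $d(t_i,s_{i+1})=0$, or $\{t_i,s_{i+1}\}$ is a $\kappa$-chord of $Y_1$. Its \emph{cost} is $\sum_id(s_i,t_i)$.

Routes for $X$ are defined in the same way, with $d_D$ and the chords of $X_1=\se$ on $[0,1]$.
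\end{defi}

A leg can be split at no cost, as follows. Suppose that $T_Z(I)\cap T_Z(I')\neq\varnothing$, and let $s\in I$, $t\in I'$. The union of these two closed subtrees is connected, so it contains the segment joining the nodes of $s$ and $t$. This segment must meet their intersection. Hence there are $u\in I$ and $u'\in I'$ with
\begin{equation}\label{eq:split}
d(u,u')=0,\qquad d(s,u)+d(u',t)=d(s,t).
\end{equation}
This applies to the two halves of any interval. By iteration, a leg with both ends in a dyadic interval $J$ splits into at most $2^m$ legs of the same total cost, each with both ends in a dyadic interval lying $m$ generations below $J$.

\begin{pro}\label{pro:boot}
There are $\kappa,\delta\in(0,1)$ and $C>0$ such that, for each $k\geq1$, the following holds with probability at least $1-C2^{-k}$. Any two points of $[0,1]$ are joined by a $\kappa$-route for $Y$ with at most $4^k$ legs and cost at most $C2^{-\delta k}$.
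\end{pro}
\begin{proof}
\emph{Choice of the constants.} Let $\rho=2^{\alpha/4}$, and choose $m\geq1$ such that
\begin{equation}\label{eq:m}
\rho^{-1}+2\rho^{-m-1}\leq1.
\end{equation}
Let $G_\kappa$ be the set of trajectories for which every pair $I,I'$ of intervals of generation $m$ satisfies one of the following conditions:
\begin{itemize}
\item[(a)] $T_Z(I)\cap T_Z(I')\neq\varnothing$;
\item[(b)] for all $(s,t)\in I\times I'$, some $\kappa$-chord $\{x,y\}$ of $Y_1$ satisfies $d(s,x)+d(y,t)\leq(1-\kappa)d(s,t)$.
\end{itemize}
The set $G_\kappa$ is closed, and it increases as $\kappa$ decreases.

If (a) fails, then $d>0$ on $I\times I'$. For each $(s,t)\in I\times I'$, Proposition \ref{pro:strict} then gives the inequality of (b), strictly, for some $\kappa>0$. The same chord works in a neighbourhood of $(s,t)$. By compactness, $\mu(G_\kappa)\to1$ as $\kappa\to0$.

Fix $\kappa\in(0,1)$ with $\mu(G_\kappa^c)\leq p_{\alpha/4}$, and from now on call $J$ good if $Y^J\in G_\kappa$. Since $|J|\leq1$, a $\kappa$-chord of $Y_1^J$ gives a $\kappa$-chord of $Y_1$. Finally, fix $\theta\in(0,1)$ so small that
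\begin{equation}\label{eq:theta}
2^{m\theta}(1-\kappa)^{1-\theta}\leq1.
\end{equation}

\emph{The recursion.} We may assume that $k>m$. Let $J$ have generation $g\leq k$. Define $\Psi(J)$ as the infimum of the $\lambda>0$ such that any $s,t\in J$ are joined by a $\kappa$-route with at most $4^{k-g}$ legs and cost at most
\[\lambda^\theta d(s,t)^{1-\theta}.\]
Routes with one leg give
\begin{equation}\label{eq:P0}
\Psi(J)\leq2\osc_JZ.
\end{equation}

Suppose that a route has legs of costs $c_i$, the $i$th of which has both ends in a dyadic interval $I_i$. Replace each leg by a route given by the definition of $\Psi(I_i)$. Up to an arbitrarily small increase of the $\Psi(I_i)$, H\"older's inequality bounds the new cost by
\begin{equation}\label{eq:holder}
\sum_i\Psi(I_i)^\theta c_i^{1-\theta}\leq\Big(\sum_i\Psi(I_i)\Big)^\theta\Big(\sum_ic_i\Big)^{1-\theta}.
\end{equation}
Together with \eqref{eq:split}, this shows that if $g<k$, the halves $J',J''$ of $J$ satisfy
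\begin{equation}\label{eq:P1}
\Psi(J)\leq\Psi(J')+\Psi(J'').
\end{equation}

If $J$ is good and $g+m\leq k$, we claim that
\begin{equation}\label{eq:P2}
\Psi(J)\leq2\Psi^*,\qquad\text{where }\Psi^*=\max\{\Psi(I):I\subset J\text{ of generation }g+m\}.
\end{equation}
Take $s,t\in J$, and intervals $I\ni s$, $I'\ni t$ of generation $g+m$ in $J$. In case (a), \eqref{eq:split} gives two legs of total cost $d(s,t)$, and \eqref{eq:holder} is at most $(2\Psi^*)^\theta d(s,t)^{1-\theta}$. In case (b), use the chord, and split each of the two legs into at most $2^m$ legs. By \eqref{eq:theta}, the bound \eqref{eq:holder} is then at most
\[(2^{m+1}\Psi^*)^\theta\big((1-\kappa)d(s,t)\big)^{1-\theta}\leq(2\Psi^*)^\theta d(s,t)^{1-\theta}.\]
In both cases the final route has at most $2^{m+1}4^{k-g-m}\leq4^{k-g}$ legs. This proves \eqref{eq:P2}.

\medskip
\emph{Descent in the dyadic tree.} For $J$ of generation $g$, put $\psi(J)=\rho^g\Psi(J)$. Suppose that $g<k-m$. If $J$ is not a fork, one of its halves, say $J''$, is good. Then \eqref{eq:P1} and \eqref{eq:P2} give
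\[\psi(J)\leq\rho^{-1}\psi(J')+2\rho^{-m-1}\max\{\psi(I):I\subset J''\text{ of generation }g+1+m\}.\]
By \eqref{eq:m}, $\psi(J)\leq\psi(I)$ for some dyadic $I\subsetneq J$ of generation at most $k$. If $J$ is a fork, \eqref{eq:P1} gives $\psi(J)\leq2\psi(I)$ for one of its halves $I$.

Start from $[0,1]$, and repeat this step until the generation is at least $k-m$. At most $F_k$ forks are met, so \eqref{eq:P0} yields
\[\Psi([0,1])\leq2^{F_k}\rho^k\cdot2\,\omega(Z,2^{m-k}).\]
Let $M$ be the $3\alpha/4$-H\"older seminorm of $Z$, and let $\delta=\theta\alpha/8$. By Lemmas \ref{lem:basic} and \ref{lem:fork}, with probability at least $1-C2^{-k}$ we have $F_k\leq\alpha k/4$ and $M\leq2^{\delta k}$. Then $\Psi([0,1])\leq CM2^{-\alpha k/4}$ and $d\leq2M$. Therefore, for all $s,t$,
\[\Psi([0,1])^\theta d(s,t)^{1-\theta}\leq CM2^{-2\delta k}\leq C2^{-\delta k}.\qedhere\]
\end{proof}

\begin{pro}\label{pro:circle}
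There are $\kappa,\eta,C>0$ such that, for each $k\geq1$, the following holds with probability at least $1-C2^{-\eta k}$. Any two points of $[0,1]$ are joined by a $\kappa$-route for $X$ with at most $8^k$ legs and cost at most $C2^{-\eta k}$.
\end{pro}
\begin{proof}
Cut $[0,1]$ into $N=\lceil2^{\delta k/4}\rceil$ equal closed intervals. Call one of them exceptional if it contains, modulo $1$, one of the points $A^{(1)}=0,\dots,A^{(D)}$. At most $2D$ intervals are exceptional.

By compactness, the conclusion of Proposition \ref{pro:boot} defines a closed set of trajectories. By Lemma \ref{lem:dom}, outside an event of probability $CN^{5/2}2^{-k}$, this set contains $X^J$ for every non-exceptional $J$. By \eqref{eq:loc}, a $\kappa$-route for such an $X^J$ gives a $\kappa$-route for $X$, of no larger cost.

In an exceptional interval we use a single leg. It costs at most $2\omega(X_D,1/N)$, which by Lemma \ref{lem:basic} is at most $2N^{-\alpha/2}$ outside an event of probability $C/N$.

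Concatenation gives routes with at most $N4^k\leq8^k$ legs, and cost at most $CN2^{-\delta k}+4DN^{-\alpha/2}$. We can take $\eta=\alpha\delta/8$.
\end{proof}

\subsection{Proof of Theorem \ref{th:tree}}

Fix $j\geq1$, and use the cornerstones with any $D\geq j$. For an interval $J$ with midpoint $u$ and halves $J',J''$, set
\[b(f,J)=f(u)-\max\big(\min_{J'}f,\min_{J''}f\big).\]
Both arcs from $u$ to a point outside the interior of $J$ contain a half of $J$. Hence
\begin{equation}\label{eq:b}
d_j(u,s)\geq b(X_j,J)\quad\text{for every $s$ outside the interior of $J$.}
\end{equation}
By Lemma \ref{lem:basic}(ii), $b(Y_j,J)>0$ almost surely, for each fixed $J$.

\paragraph{The dimension.} The upper bound $2^j$ follows from the H\"older continuity of $X_j$. For the lower bound, consider
\[V_k=2^{k\alpha_j}\,b\big(Y_j,[\tfrac12-2^{-k},\tfrac12+2^{-k}]\big),\qquad k\geq1.\]
By scaling, this is a stationary sequence of positive variables. By Birkhoff's theorem, there is almost surely some $v>0$ such that $\{k:V_k\geq v\}$ has a positive density. The ratio of consecutive elements of this set tends to $1$. So, for each $\gamma>\alpha_j$, we have $b(Y_j,[\frac12-h,\frac12+h])>h^\gamma$ for all small $h$.

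Apply Lemma \ref{lem:dom} to the intervals of rational length centred at a fixed $t$, and then use Fubini's theorem and \eqref{eq:b}. Almost surely, for Lebesgue-almost every $t$,
\begin{equation}\label{eq:ball}
\{s:d_j(s,t)\leq h^\gamma\}\subset[t-h,t+h]\quad\text{for all small }h.
\end{equation}
The image of the Lebesgue measure on $\bt^{(j)}$ thus has lower local dimension at least $1/\gamma$ almost everywhere. The mass distribution principle gives $\dim_H\bt^{(j)}\geq1/\gamma$, and we let $\gamma\downarrow\alpha_j$.

\paragraph{The minimum.} Kim \& Pollard \cite[Lemma 2.6]{KP} show that a continuous Gaussian process on a compact metric space has almost surely a unique minimizer, provided that its increments between distinct points have positive variance. So $\ell^{(j)}$ is minimal at a single node of $\bt^{(j)}$. We must show that this node has a single corner.

Suppose that a node has two corners. They cut $\Ci$ into two closed arcs, whose images meet only at that node. By Lemmas \ref{lem:basic} and \ref{lem:dom}, $X_j$ is constant on no interval. The node therefore lies on a non-trivial segment $S$ joining the nodes of two rational times $q,q'$.

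Fix $q,q'$, work on the event that $S$ is non-trivial, and view $\Lambda=X_{j+1}-X_{j+1}(q)$ as a function on $\bt^{(j)}$. Given $\cF_j$, it is a Brownian motion along $S$. Its minimizer $z$ on $S$ thus has the arcsine law. It suffices to prove that almost surely $z$ is not a global minimizer of $\Lambda$.

\smallskip
We first find long branches near $z$. Call a dyadic interval $J$ bad for $f$ if $\osc_Jf>Kb(f,J)$. Choose $K$ such that, for $f=Y_j$, this has probability at most $p_\beta$, where $\beta=\alpha_j/2$. Let $\mathcal E(f)$ be the set of times $t$ such that all sufficiently small dyadic intervals containing $t$ are bad.

Almost surely $F_k<\beta k$ for all large $k$, and by Lemma \ref{lem:fork}(ii) this implies $\dim_H\mathcal E(Y_j)\leq\beta$. Lemma \ref{lem:dom} transfers this conclusion to $X_j$, on each dyadic interval avoiding the finitely many points $A^{(i)}$. So $\dim_H\mathcal E(X_j)\leq\alpha_j/2$. By H\"older continuity, the image of this set in $\bt^{(j)}$ has dimension at most $1/2$, hence zero length. This image is determined by $\cF_j$, so almost surely it does not contain $z$.

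Hence a corner of $z$ belongs to arbitrarily small good dyadic intervals $J$. Since $z$ is not an endpoint of $S$, we may assume that they avoid $q$ and $q'$. Then $S$ lies in the image of the arc complementary to $J$. By \eqref{eq:b}, the node $v$ of the midpoint of $J$ satisfies
\[d_j(v,S)\geq b(X_j,J)>0,\qquad d_j(v,z)\leq2\osc_JX_j\leq2Kb(X_j,J).\]
We obtain nodes $v_k\to z$, chosen measurably from $\cF_j$ and $z$, such that $r_k=d_j(v_k,S)>0$ and $d_j(v_k,z)\leq2Kr_k$.

\smallskip
Let $z_k$ be the point of $S$ closest to $v_k$, and write
\[\frac{\Lambda(v_k)-\Lambda(z)}{\sqrt{r_k}}=U_k+\zeta_k,\qquad U_k=\frac{\Lambda(z_k)-\Lambda(z)}{\sqrt{r_k}},\qquad\zeta_k=\frac{\Lambda(v_k)-\Lambda(z_k)}{\sqrt{r_k}}.\]
Given the position of its minimum, a Brownian path seen from that minimum consists of two Brownian meanders \cite{De}. A meander is absolutely continuous with respect to the three-dimensional Bessel process \cite{Im}. Since $d_j(z_k,z)\leq2Kr_k$, the sequence $(U_k)$ is therefore tight given $\cF_j$ and $z$. By Fatou's lemma, it has almost surely a bounded subsequence.

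Condition now on $\cF_j$ and $\Lambda|_S$, which determines such a subsequence. The $\zeta_k$ are then jointly Gaussian and standard. The correlation of $\zeta_k$ and $\zeta_l$ lies in $[0,\sqrt{r_l/r_k}]$, so it tends to $0$ as $l\to\infty$. For any $N$, the subsequence thus contains $N$ indices with arbitrarily small correlations. So the probability that all its terms $\zeta_k$ are at least $-L$ is at most $\PP(\zeta_1\geq-L)^N$, for all $L$ and $N$. It follows that $U_k+\zeta_k<0$ for some $k$, that is, $\Lambda(v_k)<\Lambda(z)$. \hfill$\Box$

\subsection{Proof of Theorem \ref{th:zero}}

The two ends of a $\kappa$-chord of $\se$ are at $d_1$-distance zero. So $d^{(2)}_{\br[D]}(s,t)$ is at most the cost of any route from $s$ to $t$. Letting $k\to\infty$ in Proposition \ref{pro:circle} gives $d^{(2)}_{\br[D]}\equiv0$ almost surely, and hence $d^{(1)}_{\br[D]}\equiv0$.

By \eqref{eq:ball}, almost every $t$ satisfies $d_j(s,t)>0$ for all $s\neq t$ and all $j\leq D$. Each such $t$ is alone in its class for $\sim_D$. \hfill$\Box$

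\subsection{Proof of Theorem \ref{th:conv}}

Say that events indexed by $n$ are \emph{likely} if they fail with probability $O(n^{-c})$ for some $c>0$. Say that variables $U_n$ are \emph{small} if $|U_n|\leq n^{-c}$ is likely for some $c>0$. We build the coupling one level at a time.

\paragraph{The first tree.} By Lawler \& Trujillo Ferreras \cite[Lemma 3.1]{LT}, a rescaled simple random walk bridge with $2n+2$ steps can be coupled with a Brownian bridge so that their uniform distance is likely to be at most $Cn^{-1/2}\log n$.

Delete a uniformly chosen up-step. This moves the walk by at most $2$, and gives a uniform path with $n$ up-steps and $n+1$ down-steps. Shift this path cyclically at its first minimum and remove the last step. By the cycle lemma, the result is a uniform Dyck path $C_n^{(1)}$. Shifting the Brownian bridge at its minimum gives $\se$, by Vervaat's theorem \cite{Ve}.

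It is likely that the two shifts differ by some $u\in\Ci$ with $\se(u)\leq n^{-1/3}$. On $[0,\frac12]$, the law of $\se$ has a bounded density with respect to the three-dimensional Bessel process. Started from $y$, that process reaches $x<y$ with probability $x/y$. Using also time reversal, we get
\[\PP\Big(\min_{[h,1-h]}\se\leq x\Big)\leq Cxh^{-1/2}.\]
Taking $x=h=n^{-1/3}$ shows that the distance from $u$ to $0$ in $\Ci$ is small. By Lemma \ref{lem:basic}, $\|X_1^n-X_1\|_\infty$ is small.

\paragraph{From a tree to its labels.} Suppose that the two constructions are coupled up to their $j$th trees, and that $\|X_j^n-X_j\|_\infty\leq\eps=n^{-c}$ is likely. We may assume that $c\leq\alpha_{j+1}$. Condition on everything built so far. If the inequality fails, sample the two label processes independently. Otherwise, put
\[d_j^n=d^\circ_{X_j^n},\qquad\Lambda_j^n=\ell_n^{(j)}(\cdot-A_n^{(j)}),\qquad\text{so that }|d_j^n-d_j|\leq4\eps.\]
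Let $N=\lceil\eps^{-1/4}\rceil$. Choose corner times $t_1,\dots,t_N$ of $\bT_n^{(j)}$ such that each point of $\Ci$ is within $2/N$ of one of them. We couple the vectors
\[V^n=\big(\Lambda_j^n(t_i)-\Lambda_j^n(t_1)\big)_{i\leq N},\qquad V=\big(X_{j+1}(t_i)-X_{j+1}(t_1)\big)_{i\leq N}.\]

Cut the subtree spanned by the chosen nodes at these nodes and at its branch points. This gives at most $2N$ edge-disjoint paths. The label variations along these paths are independent, and each coordinate of $s_n^{(j+1)}V^n$ is a signed sum of them.

By the $L^1$ Berry--Esseen theorem \cite{Go}, a sum of any number of independent uniform elements of $\{-1,0,1\}$ can be coupled with a centred Gaussian variable of the same variance, at mean distance bounded by an absolute constant. We obtain a centred Gaussian vector $G$ with $\E\|V^n-G\|_\infty\leq CN\eps$. By the choice of $s_n^{(j+1)}$, its covariance is
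\[\Sigma^n_{il}=\tfrac12\big(d_j^n(t_1,t_i)+d_j^n(t_1,t_l)-d_j^n(t_i,t_l)\big).\]

The covariance $\Sigma$ of $V$ is given by the same formula with $d_j$. So $\|\Sigma^n-\Sigma\|\leq6N\eps$ in operator norm. Realize $G$ and $V$ by applying $(\Sigma^n)^{1/2}$ and $\Sigma^{1/2}$ to the same standard Gaussian vector. The inequality $\|(\Sigma^n)^{1/2}-\Sigma^{1/2}\|^2\leq\|\Sigma^n-\Sigma\|$, see \cite[Theorem X.1.1]{Bh}, gives $\E\|G-V\|_2^2\leq6N^2\eps$.

After gluing these two couplings, $\|V^n-V\|_\infty$ is small. Complete each label process according to its conditional law given $V^n$, respectively $V$. Each construction then keeps its own law.

By Hoeffding's inequality and a union bound, it is likely that
\[|\Lambda_j^n(s)-\Lambda_j^n(t)|\leq C\sqrt{d_j^n(s,t)\log n}\]
for all corner times $s,t$. Since $d_j^n\leq d_j+4\eps$, Lemma \ref{lem:basic} shows that $\omega(\Lambda_j^n,2/N)$ is small. So is $\omega(X_{j+1},2/N)$. As $\min X_{j+1}=0$, we conclude that
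\begin{equation}\label{eq:lab}
\|\Lambda_j^n-\min\Lambda_j^n-X_{j+1}\|_\infty\text{ is small.}
\end{equation}

\paragraph{From the labels to the next tree.} By \eqref{eq:H} and \eqref{eq:lab}, it is likely that $\max H\leq\sqrt n$. The first corner of $u_i$ has index $2i-H(i)$. So the following is likely:
\begin{equation}\label{eq:lift}
\begin{gathered}
\text{for each $i\geq1$, the first corner of $u_i$ in $\bT_n^{(j+1)}$ and the corner}\\
\text{of $\bT_n^{(j)}$ matched with $u_i$ have times within $Cn^{-1/2}$ of each other.}
\end{gathered}
\end{equation}
The increments of $H$ lie in $\{-1,0,1\}$, and $H(2^jn)\leq2$. So every corner of $\bT_n^{(j+1)}$ is within three steps of the first corner of some $u_i$ with $i\geq1$. With \eqref{eq:H} and \eqref{eq:lift}, this gives
\[\|X_{j+1}^n-(\Lambda_j^n-\min\Lambda_j^n)\|_\infty\leq\omega(\Lambda_j^n,Cn^{-1/2})+C/s_n^{(j+1)}.\]
Hence $\|X_{j+1}^n-X_{j+1}\|_\infty$ is small, which completes the induction.

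\paragraph{The roots.} The process $\Lambda_j^n$ is minimal at $A_n^{(j+1)}$. By \eqref{eq:lab}, $X_{j+1}(A_n^{(j+1)})\to0$ in probability. By Theorem \ref{th:tree}, $A^{(j+1)}$ is the only zero of $X_{j+1}$. So $A_n^{(j+1)}-A^{(j+1)}\to0$ in $\Ci$, in probability. Finally,
\[\bc_n^{(j)}=X_j^n(A_n^{(j)}+\cdot),\qquad\ell_n^{(j)}=\Lambda_j^n(A_n^{(j)}+\cdot)-\Lambda_j^n(A_n^{(j)}),\]
and the uniform distances from these processes to $\bh^{(j)}$ and $\ell^{(j)}$ therefore tend to $0$ in probability. \hfill$\Box$

\subsection{Proof of Theorem \ref{th:diam}}

Use the coupling just built, and let $\alpha=\alpha_D$. Take $\eps=n^{-c}$, with $c<\alpha$ small enough, and let $n$ be large. The following are likely, and we assume that they hold: $\|X_j^n-X_j\|_\infty\leq\eps$ for $j\leq D$; property \eqref{eq:lift} for $j<D$; and $\omega(X_D,\eps)\leq\eps^{\alpha/2}$.

For $t\in\Ci$, let $v(t)$ be the vertex of $\bR_n[D]$ carrying a corner of $\bT_n^{(D)}$ whose time is nearest to $t$. Every vertex is obtained in this way. Let $\Delta_n(s,t)$ be the graph distance between $v(s)$ and $v(t)$, divided by $s_n^{(D)}$. Walking in the last tree gives
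\begin{equation}\label{eq:leg}
\Delta_n(s,t)\leq d_D^n(s,t)+1/s_n^{(D)}\leq d_D(s,t)+5\eps.
\end{equation}

Let $\kappa,\eta$ be given by Proposition \ref{pro:circle}, and let $\{x,y\}$ be a $\kappa$-chord of $X_1$, with $x\leq y$. We claim that some node of $\bT_n^{(1)}$ has corners at times within $C\eps$ of $x$ and of $y$. If $y-x\leq8\eps/\kappa$, one corner serves for both. Otherwise, choose a multiple $h$ of $1/s_n^{(1)}$ in $(X_1(x)+\eps,X_1(x)+2\eps]$. Then $X_1^n<h$ at $x$ and at $y$, whereas
\[X_1^n\geq X_1(x)+3\eps>h\quad\text{on }[x+4\eps/\kappa,\,y-4\eps/\kappa].\]
The excursion of $X_1^n$ above $h$ that covers this interval starts and ends at two corners of the same node. This proves the claim.

Apply \eqref{eq:lift} to these corners, successively for $j=1,\dots,D-1$. We obtain corners of $\bT_n^{(D)}$, at times within $C\eps$ of $x$ and of $y$, that belong to the same vertex of $\bR_n[D]$. By \eqref{eq:leg},
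\begin{equation}\label{eq:jump}
\Delta_n(x,y)\leq4\omega(X_D,C\eps)+10\eps\leq C\eps^{\alpha/2},
\end{equation}
simultaneously for all the $\kappa$-chords.

Now follow the routes of Proposition \ref{pro:circle}. Use \eqref{eq:jump} for the chords, and \eqref{eq:leg} for the legs and the other junctions. Outside a further event of probability $C2^{-\eta k}$, we get
\[\frac{\diam\bR_n[D]}{s_n^{(D)}}=\max_{s,t}\Delta_n(s,t)\leq C2^{-\eta k}+C8^k\eps^{\alpha/2}.\]
Choose $k=\lfloor\log_8\eps^{-\alpha/4}\rfloor$. The right-hand side and the probability of failure are then both at most a constant times a negative power of $n$. Since $s_n^{(D)}$ is a constant multiple of $n^{1/2^D}$, the theorem follows. \hfill$\Box$

\end{document}
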